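\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\kc}{\mathbin{\circledcirc}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\cop}{\mathsf{copy}}
\newcommand{\force}{\mathsf{force}}
\newcommand{\thunk}{\mathsf{thunk}}
\newcommand{\samp}{\mathsf{samp}}

\title{Determinism and thunkability from a single sampling identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kleisli morphism of a commutative monad can be free of effects in two senses. It is deterministic if it commutes with copying and discarding, and thunkable if it commutes with freezing a value into a computation. Moss and Perrone showed that the two senses agree when the monad is observational. We derive their theorem from a single identity, valid for all Kleisli morphisms, which amounts to the naturality of the diagonal. Two instances of it turn the equation for thunkability into the equations for determinism. The argument treats all numbers of samples at once and gives both implications together. It does not use commutativity, and so it holds unchanged for strong monads.
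\end{abstract}

\section{Introduction}

This note concerns two ways of saying that a probabilistic computation involves no actual randomness.
\begin{enumerate}
\item \emph{Deterministic}: running it $n$ times has the same outcome as running it once and making $n$ copies of the result.
\item \emph{Thunkable}: freezing it for later use has the same outcome as running it now and freezing the result.
\end{enumerate}
The first is the usual notion in Markov categories \cite{fritz}, and the second comes from the semantics of call-by-value languages \cite{direct}. In general the second is strictly stronger. The main result of Moss and Perrone \cite[Theorem~7.1]{mp} closes the gap for \emph{observational} monads, where a random distribution is determined by the laws of repeated samples from it. Their examples include the Giry monad and the lower Vietoris monad.

The original proof is already short. It consists of three calculations, for zero samples, one sample and several samples, which draw on the monoidal, copy-discard and thunk-force laws of the Kleisli category. The converse has a separate proof, with a lemma of its own. We replace all four arguments by one identity that can be read off from the definitions.

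\subsection{Sampling from a Dirac delta}

Take a finitely supported probability distribution $p$ on a set $B$. Thunkability of $p$ asks for the equality of two distributions on distributions,
\[
  \delta_p \qquad\text{and}\qquad \sum_{x} p(x)\,\delta_{\delta_x}.
\]
From either one, draw a distribution, and then draw $n$ independent points from that. The resulting laws on $B^n$ are
\[
  p^{\otimes n} \qquad\text{and}\qquad \sum_x p(x)\,\delta_{(x,\dots,x)},
\]
and determinism of $p$ asks for the equality of these. So determinism is what one sees of thunkability by sampling, and observationality says that sampling sees everything.

Only the first of the two laws has to be computed. The second comes from it by putting $\delta_x$ in place of $p$ and averaging over $x$. The general proof works in the same way.

\subsection{Outline}

Section~\ref{background} collects the definitions. Section~\ref{main} contains the theorem and its proof. In Section~\ref{strong} we drop commutativity, and in Section~\ref{conclusion} we compare the argument with earlier work.

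\section{Background on Kleisli categories}\label{background}

The notions in this section are those of \cite{mp}. Let $(T,\eta,\mu)$ be a commutative monad on a cartesian monoidal category $\bC$. Commutativity provides a map $\nabla : TX\times TY\to T(X\times Y)$, about which we need only that
\begin{equation}\label{nabla}
  \nabla \text{ is natural} \qquad\text{and}\qquad \nabla\circ(\eta\times\eta)=\eta .
\end{equation}

\subsection{Pure morphisms}

For $u:A\to TB$ put $u^\dagger=\mu\circ Tu$. The unit laws of the monad give $u^\dagger\circ\eta=u$ and $(\eta\circ q)^\dagger=Tq$. A morphism $f:A\rightsquigarrow B$ of the Kleisli category $\Kl(T)$ is specified by a morphism $f^\sharp:A\to TB$ of $\bC$. Composition and identities are given by $(g\kc f)^\sharp=(g^\sharp)^\dagger\circ f^\sharp$ and $\id^\sharp=\eta$.

Each $q$ in $\bC$ gives a \emph{pure} morphism $Jq$, with $(Jq)^\sharp=\eta\circ q$. By the unit laws,
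\begin{equation}\label{pure}
  (g\kc Jq)^\sharp=g^\sharp\circ q, \qquad (Jq\kc f)^\sharp=Tq\circ f^\sharp .
\end{equation}

\subsection{Deterministic morphisms}

The tensor product of Kleisli morphisms is defined by $(f\otimes g)^\sharp=\nabla\circ(f^\sharp\times g^\sharp)$. We bracket powers to the right, so that
\begin{equation}\label{power}
  (f^{\otimes n})^\sharp=\nabla_n\circ(f^\sharp)^n ,
\end{equation}
where $\nabla_0=\eta_1$, $\nabla_1=\id$ and $\nabla_{n+1}=\nabla\circ(\id\times\nabla_n)$ for $n\ge1$. The equation in \eqref{nabla} says that $\id\otimes\id=\id$.

Write $\Delta_n:X\to X^n$ for the diagonal, and $\cop_n=J\Delta_n$. Then $\cop_0$ is the discard map and $\cop_2$ is the copy map.

\begin{definition}
A morphism $f:A\rightsquigarrow B$ is \emph{deterministic} if
\begin{equation}\label{det}
  f^{\otimes n}\kc\cop_n=\cop_n\kc f
\end{equation}
holds for $n=0$ (it is \emph{discardable}) and for $n=2$ (it is \emph{copyable}).
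\end{definition}

\begin{remark}\label{alln}
A deterministic morphism satisfies \eqref{det} for every $n\geq 0$. This standard fact is taken for granted in \cite{mp}, and we check it to confirm that \eqref{nabla} suffices. With $u=f^\sharp$, equation \eqref{det} reads $\nabla_n\circ\langle u,\dots,u\rangle=T\Delta_n\circ u$, which is trivial for $n=1$. If it holds for some $n\ge2$, then
\[
  \nabla_{n+1}\circ\langle u,\dots,u\rangle
  =\nabla\circ\langle u,T\Delta_n\circ u\rangle
  =T(\id\times\Delta_n)\circ\nabla\circ\langle u,u\rangle
  =T\Delta_{n+1}\circ u
\]
by the inductive hypothesis, naturality of $\nabla$ and copyability, in that order.
\end{remark}

\subsection{Thunks and observations}

Define $\thunk_X:X\rightsquigarrow TX$, $\force_X:TX\rightsquigarrow X$ and, for $f:A\rightsquigarrow B$, the morphism $Lf:TA\rightsquigarrow TB$ by
\[
  \thunk_X=J\eta_X, \qquad \force_X^\sharp=\id_{TX}, \qquad Lf=J\big((f^\sharp)^\dagger\big).
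\]
Since $\eta^\dagger=\id$, we have $L\,\id=\id$. (In \cite{mp}, $Lf$ is also written $T^\dagger f$ or $T^\flat f$.)

\begin{definition}[\cite{direct}]
A morphism $f:A\rightsquigarrow B$ is \emph{thunkable} if
\begin{equation}\label{thunk}
  Lf\kc\thunk_A=\thunk_B\kc f .
\end{equation}
\end{definition}

\begin{definition}[{\cite[Definition~6.1]{mp}}]
The \emph{sampling maps} of an object $X$ are
\[
  \samp_n=\force^{\otimes n}\kc\cop_n : TX\rightsquigarrow X^n \qquad (n\ge0),
\]
that is, $\samp_n^\sharp=\nabla_n\circ\Delta_n$. We call $T$ \emph{observational} when the sampling maps of each object form a jointly monic family in $\Kl(T)$.
\end{definition}

\section{Determinism as observed thunkability}\label{main}

\begin{theorem}[{\cite[Theorems~7.1 and~3.14]{mp}}]\label{thm}
Let $T$ be a commutative monad on a cartesian monoidal category. If $T$ is observational, then all deterministic morphisms of $\Kl(T)$ are thunkable. Conversely, thunkable morphisms are deterministic, whether or not $T$ is observational.
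\end{theorem}

The proof rests on the following identity. It says that freezing a computation and then sampling it $n$ times is the same as running it $n$ times.

\begin{lemma}\label{key}
For every $f:A\rightsquigarrow B$ and every $n\ge0$,
\[
  \samp_n\kc Lf\kc\thunk_A=f^{\otimes n}\kc\cop_n .
\]
\end{lemma}

\begin{proof}
Let $u=f^\sharp$. By \eqref{pure} and \eqref{power}, the two sides correspond in $\bC$ to
\[
  \nabla_n\circ\Delta_n\circ u^\dagger\circ\eta
  \qquad\text{and}\qquad
  \nabla_n\circ u^n\circ\Delta_n .
\]
As $u^\dagger\circ\eta=u$, both are $\nabla_n\circ\langle u,\dots,u\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
For any $f:A\rightsquigarrow B$, Lemma~\ref{key} applied to $f$ and to $\id_B$ gives
\begin{align*}
  \samp_n\kc(Lf\kc\thunk_A)&=f^{\otimes n}\kc\cop_n ,\\
  \samp_n\kc(\thunk_B\kc f)&=\cop_n\kc f .
\end{align*}
Thus equation \eqref{det} is equation \eqref{thunk} followed by $\samp_n$. Hence \eqref{thunk} implies \eqref{det} for all $n$, and the converse holds if the $\samp_n$ are jointly monic. By Remark~\ref{alln}, this is the claim.
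\end{proof}

\section{Noncommutative monads}\label{strong}

Moss and Perrone point out that observationality makes sense for strong monads and that much of their framework does not depend on commutativity, but they do not develop this \cite[Remark~6.2 and Section~10.1]{mp}. The proof above covers that case as it stands.

Let $T$ have a strength $\sigma:X\times TY\to T(X\times Y)$, and let $\sigma':TX\times Y\to T(X\times Y)$ be its mirror image. Put
\[
  \nabla=(\sigma_{X,Y})^\dagger\circ\sigma'_{X,TY}: TX\times TY\to T(X\times Y).
\]
This runs the left computation and then the right one, and it is the usual $\nabla$ when $T$ is commutative. We read the definitions of Section~\ref{background} with this $\nabla$, although $\otimes$ need no longer be a bifunctor.

\begin{corollary}\label{cor}
For an observational strong monad on a cartesian monoidal category, a Kleisli morphism is thunkable if and only if it is copyable and discardable.
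\end{corollary}

\begin{proof}
Sections~\ref{background} and~\ref{main} use no property of $\nabla$ beyond \eqref{nabla}. The present $\nabla$ is a composite of natural maps. The unit axiom of a strength gives $\sigma\circ(\id\times\eta)=\eta$ and $\sigma'\circ(\eta\times\id)=\eta$, and therefore
\[
  \nabla\circ(\eta\times\eta)=\sigma^\dagger\circ\eta\circ(\id\times\eta)=\sigma\circ(\id\times\eta)=\eta. \qedhere
\]
\end{proof}

The corollary applies to more monads than Theorem~\ref{thm} does.

\begin{example}
Consider the exception monad $TX=X+E$ on sets, with $|E|\ge2$. It is not commutative, because the first exception to be raised is the one reported. An element of $TTX=(X+E)+E$ is a value $x$, an inner exception $e$ or an outer exception $e$. The map
\[
  \big\langle(\samp_0^\sharp)^\dagger,(\samp_1^\sharp)^\dagger\big\rangle : TTX\to(\{*\}+E)\times(X+E)
\]
sends these to $(*,x)$, $(*,e)$ and $(e,e)$ respectively. It is injective, so $T$ is observational.
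\end{example}

\section{Conclusion}\label{conclusion}

\subsection{Related work}

Theorem~\ref{thm}, the notion of an observational monad and the plan of testing \eqref{thunk} against the sampling maps are all found in \cite{mp}. We know of no other proof of the observational implication in the literature. The one given there treats $n=1$, $n=0$ and $n\ge2$ separately, with the last case relying on the first. Besides Remark~\ref{alln}, it uses the naturality of $\force$, the law $\force\kc\thunk=\id$, the determinism of pure morphisms and the compatibility of $\otimes$ with composition. The converse is obtained from a cancellation lemma for copyable and discardable maps \cite[Lemma~3.18]{mp}. None of these five facts has to be established for our proof. In the base category their work is done by the unit laws and the naturality of the diagonal, uniformly in $n$.

The study of thunkable, copyable and discardable morphisms goes back to Thielecke \cite{thielecke} and F\"uhrmann \cite{direct,varieties}, and it is well known that the first property implies the other two for any strong monad. McDermott and Mycroft \cite[Lemmas~5.5 and~5.6]{mm} prove an order-enriched version of that implication by placing the two sides of the thunkability condition in suitable contexts. Our proof of the converse direction is of the same kind.

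Fritz, Gonda, Perrone and Rischel \cite[Proposition~3.14]{fgpr} identify deterministic and thunkable morphisms in representable Markov categories. There the base category consists of all the deterministic morphisms, so these are pure from the outset.

We do not claim the formula of Lemma~\ref{key} as new. An equation of the same shape appears in work of Geoffroy, Tasson and Walch on linear logic \cite[Lemma~28]{gtw}. Under a joint monicity hypothesis, it characterizes the comonoid morphisms that lift a given map along dereliction, the analogue of $\force$. This suggests another route to Theorem~\ref{thm}: show that deterministic lifts along $\force$ are unique, and that both sides of \eqref{thunk} are deterministic lifts of $f$. That route again draws on the first four facts listed above. Applying the formula to $\id_B$ avoids both steps.

\subsection{Summary}

For any strong monad, the sampling maps carry the equation for thunkability to the equations for determinism. This takes two instances of one identity (Lemma~\ref{key}). Observationality allows the sampling maps to be cancelled, which gives the theorem of Moss and Perrone (Theorem~\ref{thm}) and its noncommutative version (Corollary~\ref{cor}).

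\end{document}
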